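\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\def\N{{\mathbb{N}}}
\def\MA{{\mathbb{A}}}
\def\C{{\mathcal{C}}}
\DeclareMathOperator{\val}{val}

\title{A short solution of Tarski-type problems\\ for free associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short and self-contained proof of the theorems of Kharlampovich and Myasnikov on the first-order theory of a free associative algebra. The theory determines exactly two things: the rank, with all infinite ranks identified, and the weak second order theory of the ground field. In finite rank the free bases form a definable set, and every model of the theory with a Noetherian proper centralizer is again a free algebra. We derive all this from one observation: a single formula with four parameters defines every finite subset of the algebra. The proof works over all fields and does not use Bergman's centralizer theorem.
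\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we reprove, by an elementary argument, the main results of Kharlampovich and Myasnikov \cite{KM} on the unital free associative algebra $\MA_K(X)$ with a non-empty basis $X$ over a field $K$. These results classify the algebras $\MA_K(X)$ up to elementary equivalence, describe the rings with a Noetherian proper centralizer that are elementarily equivalent to an algebra of finite rank, and define the free bases by a formula.

The commutative case came first. R.~Robinson \cite{RR} proved that polynomial rings over fields have undecidable theories. Bauval \cite{Bauval} showed that such a theory amounts to the weak second order theory of the field, and she described its Noetherian models when the number of variables is finite. The proof in \cite{KM} carries these facts into $\MA_K(X)$ by means of Bergman's theorem \cite{Bergman} that proper centralizers are polynomial rings. Each centralizer provides a copy of arithmetic and of the finite sequences over $K$. A big powers argument identifies the copies with one another, and further arguments of the same kind connect them with the monomials and polynomials in $X$. The rank is treated separately. The method was later applied to group algebras \cite{KMgroup}. In \cite{KMS} its outcome is stated as follows: for infinite $K$ and finite $X$ the ring $\MA_K(X)$ is \emph{rich}, that is, its first-order logic is as expressive as its weak second order logic.

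Here we prove richness first and read off the other results from it. Instead of coding sequences of scalars inside a centralizer, we code finite subsets of the whole algebra. If $x,y\in X$ are distinct, then the element
$$
s=\sum_{j=0}^n x^j\,y a_j y\,x^{n-j}
$$
stores arbitrary $a_0,\ldots,a_n\in\MA_K(X)$, and each factorization of $x^n$ into two factors retrieves one of them (Lemma \ref{le:sets}). One formula then tests whether a coded relation is finite. This test remains correct in every elementarily equivalent ring with a Noetherian proper centralizer (Lemmas \ref{le:class} and \ref{le:fin}). So in all these rings weak second order formulas have the same first-order translations (Theorem \ref{th:rich}). Since ``$b_1,\ldots,b_n$ is a free basis'' is a weak second order statement, we obtain the definability of bases (Theorem \ref{th:bases}). The classification (Theorem \ref{th:main}) and the description of rings with a Noetherian proper centralizer (Theorem \ref{th:noeth}) follow in a few lines. The infinity assumptions on the fields made in \cite{KM} are not needed. Apart from textbook logic, no earlier result is used.

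Several of the devices have a history. Coding finite sets by divisors, and cutting out initial segments by a successor condition, go back to G\"odel and to R.~Robinson \cite{RR}. Our formula for rank one is a variant of the pair of divisibility conditions used by J.~Robinson \cite{JR}. Powers of a letter serve as markers in \cite{Quine} and in \cite{KM}. The passage from finite sets to finite relations and sequences is due, for commutative domains, to Bauval \cite{Bauval}. A short recent account of it is given by Dittmann, Fehm and Iden \cite{DFI}, who also use the Noetherian condition to make a coded set finite. Representing sets by graphs up to bisimulation is standard \cite{Aczel}. What we add is the direct coding in the non-commutative algebra, and the use of one finiteness test both for the algebra and for the rings equivalent to it.

\section{Preliminaries}

\subsection{Interpretations}

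Rings are associative with $1\neq 0$, and the language is $\{+,\cdot,0,1\}$. Associativity and the existence of an identity are first-order properties, and the identity is definable, so this convention does not restrict the rings $B$ in Theorem \ref{th:noeth}. A \emph{domain} is a ring without zero divisors, not necessarily commutative. The \emph{centralizer} of $p\in R$ is the subring $C_R(p)=\{c\in R\mid cp=pc\}$. It is \emph{proper} if $p$ is not central. By $K_R$ we denote the definable subset of $R$ formed by $0$ and the invertible elements.

Unless parameters are displayed, definable means definable without parameters. An \emph{interpretation} of a structure $M$ in a structure $N$ is a map from a definable subset of some $N^k$ onto $M$ such that the preimages of equality, of the basic relations and of the graphs of the basic operations are definable. It is \emph{uniform} in a class of structures if the same formulas serve throughout the class. We use the reduction theorem \cite[Section 5.3]{Hodges}: from these formulas one can compute, for each formula $\varphi$ in the language of $M$, a formula that holds on given tuples of $N$ exactly when $\varphi$ holds on their images. In particular, uniform interpretations preserve elementary equivalence.

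\subsection{Weak second order logic}

Regard the elements of a ring $R$ as atoms, that is, as objects which are not sets. Let $HF(R)$ be the smallest collection that contains the atoms and all of its own finite subsets. Its language consists of $\in$, a predicate for the atoms, and the ring operations on atoms. As in \cite{KM}, fields $K$ and $L$ are \emph{equivalent in the weak second order logic} if $HF(K)\equiv HF(L)$.

The usual definitions of set theory describe in $HF(R)$ the natural numbers with their arithmetic, finite functions, finite sequences and concatenation, by formulas that do not depend on $R$ (see \cite{Barwise}). The sum and the product of a finite sequence of atoms are definable too: one asserts the existence of the sequence of partial sums or partial products.

\begin{lemma}\label{le:HF}
The following hold:
\begin{itemize}
\item[1)] If $X=\{1,\ldots,n\}$ or $X=\N$, then $\MA_K(X)$ is interpretable in $HF(K)$ by formulas that depend only on $X$.
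\item[2)] For each $n\geq 1$ there is a formula $\beta_n(b_1,\ldots,b_n)$ which, for every ring $R$, holds in $HF(R)$ on a tuple $\bar b\in R^n$ if and only if $K_R$ is a central subfield and $R$ is a free associative $K_R$-algebra with basis $\bar b$.
\item[3)] The subset $HF(K_R)$ is definable in $HF(R)$, uniformly in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
A word is a finite sequence of elements of $X$. Identify a polynomial with the finite function that assigns to each of its words the non-zero coefficient of that word, and read missing values as $0$. The operations
$$
(f+g)(w)=f(w)+g(w),\qquad (fg)(w)=\sum_{uv=w}f(u)g(v)
$$
are then definable. This proves 1).

For a word $w$ in $\{1,\ldots,n\}$ the value $w(\bar b)$ is the product of a finite sequence of atoms. Hence the map $f\mapsto\sum_w f(w)\,w(\bar b)$ on polynomials with coefficients in $K_R$ is definable from $\bar b$. Let $\beta_n$ say that $K_R$ is a central subfield and that this map is a bijection onto $R$. The map is then an isomorphism of $K_R$-algebras, which gives 2).

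Finally, an element lies in $HF(K_R)$ exactly when it belongs to a finite transitive set whose atoms all lie in $K_R$. This proves 3).
\end{proof}

\section{Interpretability in $\MA_K(X)$}

In this section $K$ is any field, $X$ is any non-empty set, and $\MA=\MA_K(X)$.

\subsection{Basic facts}

\begin{lemma}\label{le:basic}
The following hold:
\begin{itemize}
\item[1)] $\MA$ is an infinite domain, $\deg uv=\deg u+\deg v$ for non-zero $u,v$, and $K_\MA=K$.
\item[2)] If $x\in X$ and $uv=x^n$, then $u=\alpha x^i$ and $v=\alpha^{-1}x^{n-i}$ for some non-zero $\alpha\in K$ and some $0\leq i\leq n$.
\item[3)] If $|X|\geq 2$, then the center of $\MA$ is $K$.
\item[4)] Every free basis of the $K$-algebra $\MA$ has cardinality $|X|$.
\end{itemize}
\end{lemma}

\begin{proof}
Order $X$ linearly, and order words first by length and then lexicographically. This order respects multiplication. So for non-zero $u,v$ the greatest word of $uv$ is the product of the greatest words of $u$ and $v$, and the same is true of the least words. This gives 1). It also shows that if $uv$ involves only one word, then so do $u$ and $v$, which gives 2). The greatest word of a non-zero central element commutes with two distinct letters and is therefore empty, which gives 3). For 4), the largest commutative quotient of $\MA$ is the polynomial ring on any free basis, so the cardinality of the basis is the transcendence degree of this quotient over $K$.
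\end{proof}

\subsection{Coding finite sets}

The next lemma is the main step. It makes no claim about the sets defined by other choices of the parameters, which may be infinite.

\begin{lemma}\label{le:sets}
There is a ring formula $\sigma(a;\bar c)$, independent of $K$ and $X$, such that every finite set $F\subseteq\MA$ equals $\{a\mid \MA\models\sigma(a;\bar c)\}$ for some $\bar c\in\MA^4$.
\end{lemma}

\begin{proof}
Commutativity is expressed by a sentence, so it is enough to find one formula for $|X|\geq 2$ and another for $|X|=1$.

Case 1. Let $|X|\geq 2$. We use the formula
\begin{equation}\label{eq:code}
\exists u\,\exists v\,\exists f\,\exists g\ \bigl(uv=m\ \wedge\ s=u\,yay\,v+uxf+gxv\bigr)
\end{equation}
with parameters $x,y,m,s$. The empty set is obtained from $x=y=m=0$, $s=1$. For $F=\{a_0,\ldots,a_n\}$ take distinct letters $x,y\in X$ and put
$$
m=x^n,\qquad s=\sum_{j=0}^n x^j\,ya_jy\,x^{n-j}.
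$$
By Lemma \ref{le:basic}, item 2), an element $a$ satisfies (\ref{eq:code}) if and only if for some $0\leq i\leq n$
$$
s-x^i\,yay\,x^{n-i}\in V_i,\qquad\text{where } V_i=x^{i+1}\MA+\MA x^{n-i+1}.
$$
The summands of $s$ with $j>i$ lie in $x^{i+1}\MA$, and those with $j<i$ lie in $\MA x^{n-i+1}$. So the condition reads
$$
x^i\,y(a_i-a)y\,x^{n-i}\in V_i.
$$
The space $V_i$ is spanned by the words that begin with $x^{i+1}$ or end with $x^{n-i+1}$, and no word $x^iywyx^{n-i}$ does either. Hence the condition is equivalent to $a=a_i$, as required.

Case 2. Let $\MA=K[t]$. We use the formula
\begin{equation}\label{eq:code1}
(e-a)\mid d\ \wedge\ (z-a)\mid m
\end{equation}
with parameters $e,d,z,m$. Let $P(T)=\prod_{b\in F}(T-b)\in\MA[T]$. Choose $e\in\MA\smallsetminus F$ and put $d=P(e)\neq 0$. The elements $a$ with $(e-a)\mid d$ have bounded degree, so there is $N\geq 1$ such that $\deg a<N$ and $\deg P(a)<N$ for all of them. Put $z=t^N$ and $m=P(z)$. Every $a\in F$ satisfies (\ref{eq:code1}). Conversely, let $a$ satisfy (\ref{eq:code1}). Then $z-a$ has degree $N$. It divides both $P(z)$ and $P(z)-P(a)$, so it divides $P(a)$. Comparing degrees we get $P(a)=0$, that is, $a\in F$.
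\end{proof}

For a tuple $\bar c=(\bar c',\bar c'',w)$ of nine elements of a ring $R$ put
$$
[\bar c]=\{(a,b)\in R^2\mid R\models\sigma(a;\bar c')\wedge\sigma(b;\bar c')\wedge\sigma(a+wb;\bar c'')\}.
$$
We call the binary relations of this form \emph{coded}. Functions are identified with their graphs.

\begin{lemma}\label{le:relations}
Every finite binary relation on $\MA$ is coded.
\end{lemma}

\begin{proof}
Let $E\subseteq F\times F$ with $F$ finite. Since $\MA$ is a domain, for distinct pairs $(a,b)$ and $(a',b')$ the equation $a+wb=a'+wb'$ has at most one solution $w$. Since $\MA$ is infinite, there is $w$ for which $(a,b)\mapsto a+wb$ is injective on $F\times F$. By Lemma \ref{le:sets} choose $\bar c'$ defining $F$ and $\bar c''$ defining $\{a+wb\mid (a,b)\in E\}$. Then $E=[\bar c',\bar c'',w]$.
\end{proof}

\subsection{Definability of finiteness}

Let $p$ be a non-zero non-invertible element of a domain $R$. A \emph{$p$-chain} is a set $S$ of non-zero elements of $C_R(p)$ such that
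$$
S\subseteq\{1\}\cup pS\qquad\text{and}\qquad pS\not\subseteq S.
$$
The powers of $p$ are pairwise distinct, so each set $\{1,p,\ldots,p^n\}$ is a $p$-chain.

\begin{definition}
Let $\C$ be the class of domains $R$ such that:
\begin{itemize}
\item[a)] every finite binary relation on $R$ is coded;
\item[b)] for some non-zero non-invertible $p\in R$ all $p$-chains are finite.
\end{itemize}
\end{definition}

\begin{lemma}\label{le:class}
The class $\C$ contains:
\begin{itemize}
\item[1)] the algebra $\MA$;
\item[2)] every ring $B\equiv\MA$ that has a left or right Noetherian proper centralizer.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $S$ is an infinite $p$-chain in a domain. If $p^{k+1}\in S$, then $p^{k+1}\in pS$, and so $p^k\in S$. Hence if $S$ consisted of powers of $p$, it would consist of all of them, contrary to $pS\not\subseteq S$. So some $s_0\in S$ is not a power of $p$. Then $s_0=ps_1$, where $s_1\in S$ is not a power of $p$ either. Continuing, we obtain non-zero elements $s_0,s_1,\ldots$ with
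\begin{equation}\label{eq:descent}
s_i=ps_{i+1}=s_{i+1}p\qquad (i\in\N).
\end{equation}
In $\MA$, with $p\in X$, this is impossible because the degrees would decrease forever. Together with Lemma \ref{le:relations} this proves 1).

Now let $B$ be as in 2), with the Noetherian proper centralizer $C=C_B(p)$. The following first-order statements pass from $\MA$ to $B$: the ring is a domain; invertible elements are central; for each fixed $n$, every relation with at most $n$ pairs is coded. So $B$ satisfies a), and the non-central element $p$ is non-zero and non-invertible. Elements of $C$ satisfying (\ref{eq:descent}) would give ascending chains $s_0C\subseteq s_1C\subseteq\cdots$ and $Cs_0\subseteq Cs_1\subseteq\cdots$. Both are strict. Indeed, if $s_{i+1}=s_ic$ or $s_{i+1}=cs_i$ with $c\in C$, then cancelling $s_{i+1}$ gives $pc=cp=1$. This contradicts the Noetherian condition, so b) holds.
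\end{proof}

\begin{lemma}\label{le:fin}
There is a ring formula $Fin(\bar c)$ such that, for every $R\in\C$ and $\bar c\in R^9$, one has $R\models Fin(\bar c)$ if and only if $[\bar c]$ is finite.
\end{lemma}

\begin{proof}
Let $Fin(\bar c)$ say: for every non-zero non-invertible $p$ there is $\bar d$ such that $[\bar d]$ is a function, its domain is a $p$-chain, and its range $H$ satisfies $[\bar c]\subseteq H\times H$. This is a first-order statement. If it holds, then taking $p$ as in b) we see that $[\bar c]$ is finite. Conversely, let $[\bar c]\subseteq\{a_0,\ldots,a_n\}^2$. For any such $p$ the function $p^i\mapsto a_i$, $0\leq i\leq n$, is coded by a), and it has the required properties.
\end{proof}

Thus in the rings of $\C$ a quantifier over finite binary relations is a first-order quantifier over the tuples that satisfy $Fin$.

\subsection{Interpretation of the weak second order theory}

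\begin{theorem}\label{th:rich}
For every formula $\varphi(v_1,\ldots,v_k)$ in the language of $HF(R)$, $k\geq 0$, one can compute a ring formula $\varphi^*(v_1,\ldots,v_k)$ such that for all $R\in\C$ and $\bar a\in R^k$
$$
HF(R)\models\varphi(\bar a)\Longleftrightarrow R\models\varphi^*(\bar a).
$$
\end{theorem}

\begin{proof}
We interpret $HF(R)$ in $R$, uniformly in $R\in\C$. A \emph{diagram} is a triple $D=(E,\lambda,r)$, where $E$ is a finite binary relation on $R$ without directed cycles, $\lambda$ is a finite partial function from $R$ to $R$, and $r\in R$. Absence of cycles means that there is no non-empty finite $E_0\subseteq E$ in which every first coordinate is also a second coordinate. So the codes of diagrams form a definable subset of $R^{19}$. Call $u$ a \emph{child} of $v$ if $(u,v)\in E$, and call $v$ \emph{labelled}, with label $\lambda(v)$, if $\lambda(v)$ is defined. Put, by recursion,
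$$
\val_D(v)=\begin{cases}
\lambda(v) & \text{if $v$ is labelled},\\
\{\val_D(u)\mid u \text{ is a child of } v\} & \text{otherwise}.
\end{cases}
$$
The \emph{value} of $D$ is $\val_D(r)\in HF(R)$.

Every $z\in HF(R)$ is a value. Indeed, take a finite transitive set $T\ni z$ and an injection $\iota:T\to R$, which exists because $R$ is infinite by b). Let $E$ be the image of the membership relation on $T$, put $\lambda(\iota(a))=a$ for the atoms $a\in T$, and put $r=\iota(z)$.

Two diagrams $D=(E,\lambda,r)$ and $D'=(E',\lambda',r')$ have the same value if and only if there is a finite relation $Z\ni(r,r')$ such that each $(v,v')\in Z$ satisfies one of the following conditions:
\begin{itemize}
\item $v$ and $v'$ are labelled, and $\lambda(v)=\lambda'(v')$;
\item neither is labelled, every child of $v$ is $Z$-related to a child of $v'$, and vice versa.
\end{itemize}
Given such $Z$, induction along $E$ shows that $\val_D(v)=\val_{D'}(v')$ for all $(v,v')\in Z$. Conversely, if the values agree, let $Z$ consist of all pairs $(v,v')$ with $\val_D(v)=\val_{D'}(v')$, where $v$ is $r$ or occurs in $E$, and $v'$ is $r'$ or occurs in $E'$. Hence equality of values is definable.

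The value of $D$ is a member of the value of $D'$ exactly when $r'$ is not labelled and has a child $u'$ such that $D$ and $(E',\lambda',u')$ have the same value. So membership is definable. Finally, the value of $D$ is the atom $a$ exactly when $(r,a)\in\lambda$. This defines the atoms and the ring operations on them, and completes the interpretation.

Let $\varphi^*(\bar a)$ say that there are diagrams with values $a_1,\ldots,a_k$ whose codes satisfy the translation of $\varphi$ given by the reduction theorem.
\end{proof}

\subsection{Definability of bases in $\MA_K(X)$}

\begin{theorem}\label{th:bases}
For every $n\geq 1$ the following hold:
\begin{itemize}
\item[1)] if $|X|=n$, then the ring formula $\beta_n^*(\bar b)$ defines the set of free bases of $\MA_K(X)$;
\item[2)] the sentence $\exists\bar b\,\beta_n^*(\bar b)$ holds in $\MA_K(X)$ if and only if $|X|=n$.
\end{itemize}
\end{theorem}

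\begin{proof}
We have $\MA\in\C$ and $K_\MA=K$. By Theorem \ref{th:rich} and Lemma \ref{le:HF}, item 2), the formula $\beta_n^*$ holds in $\MA$ exactly on the free bases with $n$ elements. It remains to apply Lemma \ref{le:basic}, item 4).
\end{proof}

\section{Tarski-type questions for free associative algebras}

In this section the fields are arbitrary and the bases are non-empty.

\begin{theorem}\label{th:undecidable}
The ring $\MA_K(X)$ has an undecidable first-order theory.
\end{theorem}

\begin{proof}
Arithmetic is definable in $HF(\MA_K(X))$, and the map $\varphi\mapsto\varphi^*$ of Theorem \ref{th:rich} is computable.
\end{proof}

Infinite ranks reduce to the countable one by a well-known argument.

\begin{lemma}\label{le:infinite}
If $X_0$ is an infinite subset of $X$, then $\MA_K(X_0)$ is an elementary subring of $\MA_K(X)$.
\end{lemma}

\begin{proof}
Let $\bar a$ be a finite tuple in $\MA_K(X_0)$ and let $b\in\MA_K(X)$. Exchange the finitely many letters of $b$ that lie outside $X_0$ with letters of $X_0$ that occur neither in $\bar a$ nor in $b$. The resulting automorphism fixes $\bar a$ and takes $b$ into $\MA_K(X_0)$. So the Tarski--Vaught test applies.
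\end{proof}

We can now prove the classification theorem.

\begin{theorem}\label{th:main}
Let $K,L$ be fields and $X,Y$ non-empty sets. Then $\MA_K(X)\equiv\MA_L(Y)$ if and only if the following hold:
\begin{itemize}
\item[1)] $X$ and $Y$ have the same finite cardinality, or both are infinite;
\item[2)] $HF(K)\equiv HF(L)$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\MA_K(X)\equiv\MA_L(Y)$. Condition 1) follows from Theorem \ref{th:bases}, item 2). Both algebras lie in $\C$, so Theorem \ref{th:rich} gives $HF(\MA_K(X))\equiv HF(\MA_L(Y))$. By Lemma \ref{le:HF}, item 3), one formula defines $HF(K)$ in the first structure and $HF(L)$ in the second. This proves 2).

Conversely, suppose that 1) and 2) hold. By Lemma \ref{le:infinite} we may assume that $X=Y$ and that this set is $\{1,\ldots,n\}$ or $\N$. By Lemma \ref{le:HF}, item 1), the same formulas interpret $\MA_K(X)$ in $HF(K)$ and $\MA_L(X)$ in $HF(L)$. Hence the two algebras are elementarily equivalent.
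\end{proof}

\section{Rings elementarily equivalent to $\MA_K(X)$}

\begin{theorem}\label{th:noeth}
Let $K$ be a field, $X$ a finite non-empty set, and $B$ a ring with a left or right Noetherian proper centralizer. Then $B\equiv\MA_K(X)$ if and only if the following hold:
\begin{itemize}
\item[1)] the center $L$ of $B$ is a field;
\item[2)] $B$ is isomorphic to $\MA_L(X)$ as an $L$-algebra;
\item[3)] $HF(L)\equiv HF(K)$.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem \ref{th:main}. Suppose that $B\equiv\MA_K(X)$, and let $n=|X|$. By Theorem \ref{th:bases} the ring $B$ satisfies $\beta_n^*(\bar b)$ for some tuple $\bar b$. By Lemma \ref{le:class} we have $B\in\C$, so Theorem \ref{th:rich} gives $HF(B)\models\beta_n(\bar b)$. Thus $K_B$ is a central subfield, and $B$ is a free associative $K_B$-algebra with basis $\bar b$. A ring with a proper centralizer is not commutative, so $n\geq 2$, and $K_B$ is the center of $B$ by Lemma \ref{le:basic}, item 3). This proves 1) and 2). Now 3) follows from Theorem \ref{th:main}.
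\end{proof}

\section{Some open problems}

We end with two questions that the proof suggests and that we have not settled. The only special feature of $\MA_K(X)$ needed for Theorem \ref{th:rich}, besides an additive degree function, is Lemma \ref{le:sets}.

\begin{problem}
For which Lie algebras does the universal enveloping algebra admit one formula with parameters that defines all its finite subsets?
\end{problem}

The formula (\ref{eq:code}) is existential, but $Fin$ and $\beta_n^*$ involve several alternations of quantifiers.

\begin{problem}
How many alternations of quantifiers are needed to define the free bases of $\MA_K(X)$ for finite $X$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Aczel} P.~Aczel, \emph{Non-well-founded sets}, CSLI Lecture Notes 14, Stanford, 1988.

\bibitem{Barwise} J.~Barwise, \emph{Admissible sets and structures}, Springer, 1975.

\bibitem{Bauval} A.~Bauval, Polynomial rings and weak second-order logic, \emph{J. Symbolic Logic} 50 (1985), 953--972.

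\bibitem{Bergman} G.~M.~Bergman, Centralizers in free associative algebras, \emph{Trans. Amer. Math. Soc.} 137 (1969), 327--344.

\bibitem{DFI} P.~Dittmann, A.~Fehm, A.~Iden, Characterizing finitely generated algebras by a first-order sentence, arXiv:2612.50362.

\bibitem{Hodges} W.~Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem{KM} O.~Kharlampovich, A.~Myasnikov, Tarski-type problems for free associative algebras, \emph{J. Algebra} 500 (2018), 589--643; arXiv:1509.04112.

\bibitem{KMgroup} O.~Kharlampovich, A.~Myasnikov, What does a group algebra of a free group ``know'' about the group?, arXiv:1607.03138.

\bibitem{KMS} O.~Kharlampovich, A.~Myasnikov, M.~Sohrabi, Rich groups, weak second order logic, and applications, arXiv:2109.13133.

\bibitem{Quine} W.~V.~Quine, Concatenation as a basis for arithmetic, \emph{J. Symbolic Logic} 11 (1946), 105--114.

\bibitem{JR} J.~Robinson, The undecidability of algebraic rings and fields, \emph{Proc. Amer. Math. Soc.} 10 (1959), 950--957.

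\bibitem{RR} R.~M.~Robinson, Undecidable rings, \emph{Trans. Amer. Math. Soc.} 70 (1951), 137--159.

\end{thebibliography}

\end{document}
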